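\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\nn}{\mathfrak n}
\newcommand{\oo}{\mathfrak o}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
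\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Twisted Jacquet modules of generic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 22E50; Secondary 20C33, 11F70}

\begin{abstract}
A conjecture of Liu and Prasad is proved for all quasi-split reductive groups over finite and non-archimedean local fields. It says that, in characteristic zero or large characteristic and up to conjugation by the adjoint group, a generic representation has a nonzero twisted Jacquet module for every character of every unipotent subgroup, unless an ordinary Jacquet module prevents this. It was known for $\GL_n$ and for the Steinberg representation. Over finite fields we use basechange to pass to principal series representations, which also gives the asymptotic size of the multiplicities. Over local fields we degenerate the given character to a Whittaker character.
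\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bG$ be a connected quasi-split reductive group over a field $F$ which is either finite or non-archimedean local, and let $G=\bG(F)$. Representations are smooth and complex. For a representation $\pi$ of $G$ and a character $\psi$ of a unipotent subgroup $N$, the twisted Jacquet module $\pi_{N,\psi}$ is the largest quotient of $\pi$ on which $N$ acts by $\psi$. We omit $\psi$ when it is trivial. For $a\in\bG_{\rm ad}(F)$, put $\pi^a(g)=\pi(a^{-1}ga)$.

There is an obvious reason for $\pi_{N,\psi}$ to vanish: the kernel of $\psi$ may contain the unipotent radical $N'$ of a parabolic subgroup with $\pi_{N'}=0$. According to the following conjecture, for generic representations there is essentially no other reason. It was proposed by D.~Prasad, and is Conjecture 1.1 of Liu and Prasad \cite{LP}.

\begin{conj}\label{conj}
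There is a constant $n_\bG$, depending only on the absolute root datum of $\bG$, such that the following holds if the characteristic of $F$ is $0$ or at least $n_\bG$. Let $\pi$ be an irreducible representation of $G$, generic for some Whittaker datum. Let $\bN$ be a smooth connected unipotent $F$-subgroup of $\bG$, and $\psi$ a character of $N=\bN(F)$. Then $(\pi^a)_{N,\psi}\neq0$ for some $a\in\bG_{\rm ad}(F)$, unless $\ker\psi$ contains the group $N'$ of $F$-points of the unipotent radical of a proper $F$-parabolic subgroup, and $\pi_{N'}=0$.
\end{conj}

Two cases are proved in \cite{LP}: that of $\GL_n$, using the mirabolic subgroup, and that of the Steinberg representation, whose restriction to a maximal unipotent subgroup is the regular representation. In this paper we prove the conjecture in general (Theorem \ref{main}). For $p$-adic fields there is no condition on the residue characteristic.

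Over finite fields our method comes from Prasad's paper \cite{Pr}. There a multiplicity over $F$ is identified with the trace of the Galois automorphism on the multiplicity space over the quadratic extension. The cuspidal representation under study becomes a principal series over that extension, so the space can be found by Mackey theory. In the application made in \cite{Pr} the space has dimension at most one, which determines the trace.

Our multiplicity spaces are large, and their dimension over one extension does not tell us whether a trace vanishes. We therefore use all extensions of $F$ together. Suitably normalized, the multiplicities over these extensions are the traces of the powers of Frobenius on one graded space of bounded dimension. Mackey theory for principal series determines the large eigenvalues on this space, and hence the multiplicity over $F$ up to a small error. Variation of the finite field has been used in multiplicity problems before, notably by Reeder \cite{Re}.

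Over local fields we do not use basechange. We show that the restriction of a generic representation to a maximal unipotent subgroup contains a representation induced from a Whittaker character of a compact open subgroup. We then show that the given character has conjugates which come arbitrarily close to the Whittaker character. The first step serves as a replacement for the mirabolic subgroup.

\section{Characters of unipotent subgroups}\label{sec:char}

Fix a Borel subgroup $\bB=\bT\bU$ over $F$, with groups of points $B=TU$, and a nontrivial additive character $\psi_F$ of $F$. Let $\g\supset\uu$ be the Lie algebras of $\bG_{\rm ad}$ and $\bU$, and $\kappa$ the Killing form. Roots are absolute roots, $e_\beta$ is a root vector, and $W$ is the absolute Weyl group. Let $r$ be the number of simple roots, $h$ the largest height of a root, and $\nu=\dim\bU$. The half sum $\delta$ of the positive coroots is an $F$-rational cocharacter of $\bT_{\rm ad}$, and defines the grading $\g=\bigoplus\g_j$ by height.

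By the Bruhat decomposition, $\bG_{\rm ad}(F)$ is generated by $\bT_{\rm ad}(F)$ and the image of $G$. Thus every $\pi^a$ is isomorphic to one with $a\in\bT_{\rm ad}(F)$.

If $F$ has characteristic $p>0$, we assume throughout that $p$ is large in terms of the root system of $\bG$ and of those of its Levi subgroups. In particular, $p$ exceeds $2h$ and the number of roots, and does not divide $|W|$. We also assume that $\kappa$ is nondegenerate, that $\exp:\uu\to\bU$ is an equivariant isomorphism of varieties satisfying the Campbell--Hausdorff formula, and that $\mathfrak{sl}_2$-triples behave as in characteristic zero. The lower bound on $p$ will be increased finitely many times.

For a simple root $\alpha$, let $\nn_\alpha$ be the span of the $e_\beta$ for the positive roots $\beta$ in which $\alpha$ occurs.

\begin{lemma}\label{span}
Over an algebraic closure of $F$, the orbit $\Ad(\bU)e_\alpha$ spans $\nn_\alpha$.
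\end{lemma}

\begin{proof}
The span is an ideal of $\uu$ which contains $e_\alpha$ and is contained in $\nn_\alpha$. A positive root in which $\alpha$ occurs can be reached from $\alpha$ through a chain of roots by adding one simple root at a time. The structure constants along the chain are nonzero.
\end{proof}

For a Galois orbit $\oo$ of simple roots, $\nn_\oo=\sum_{\alpha\in\oo}\nn_\alpha$ is defined over $F$. The groups $N_\oo=\exp\nn_\oo(F)$ are the unipotent radicals of the standard maximal parabolic subgroups of $G$. We call a linear form $\xi\in\uu^*(F)$ \emph{full} if it is nonzero on every $\nn_\alpha$. Since $\xi$ is rational, this is equivalent to its being nonzero on every $\nn_\oo$.

By a \emph{pair} $(N,\psi)$ we mean a closed subgroup $N\subset U$ with a smooth character $\psi$. In characteristic zero we require $N$ to be the group of points of an algebraic subgroup. The pair is \emph{full} if $\ker\psi$ contains none of the $N_\oo$.

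The set $\log N$ is a closed additive subgroup of $\uu(F)$, and $\psi\circ\exp$ is a character of it. In characteristic $p$ this is the Lazard correspondence \cite{La}. By Pontryagin duality,
\[
\cA(N,\psi)=\{\xi\in\uu^*(F):\ \psi(n)=\psi_F(\xi(\log n))\text{ for all }n\in N\}
\]
is a coset of the annihilator of $\log N$. The next lemma is the argument used for $\GL_n$ in \cite[\S3]{LP}.

\begin{lemma}\label{full}
If $(N,\psi)$ is full, then $\cA(N,\psi)$ contains a full linear form. If $F$ is finite, the proportion of its elements which are not full is at most $r/p$.
\end{lemma}

\begin{proof}
Suppose that all elements of $\cA=\cA(N,\psi)$ vanish on $\nn_\oo$. Then so does the annihilator of $\log N$. By duality $\nn_\oo(F)\subset\log N$, and $\psi$ is trivial on $N_\oo$, contrary to assumption.

Hence the elements of $\cA$ vanishing on $\nn_\oo$ form either the empty set or a coset of a proper subgroup. This subgroup has index at least $p$ in characteristic $p$. In characteristic zero it is a proper $F$-subspace, so has infinite index. If a group is covered by $r$ cosets, one of the subgroups involved has index at most $r$ \cite{Ne}. Both assertions follow.
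\end{proof}

\section{Multiplicity under basechange}

In this section and the next two, $F=\F_q$ and $F_n=\F_{q^n}$. On $F_n$ we use the additive character $\psi_F\circ\tr_{F_n/F}$.

We need two results of Kazhdan \cite{Kaz}, both valid for $p$ large. The first is the orbit method for $U$. To the coadjoint orbit $\Omega$ of $\eta\in\uu^*(F)$ corresponds an irreducible representation $\rho_\eta$ of $U$, of dimension $|\Omega|^{1/2}$, with character
\begin{equation}\label{kirillov}
\exp x\longmapsto|\Omega|^{-1/2}\sum_{\eta'\in\Omega}\psi_F(\eta'(x)).
\end{equation}
For a virtual representation $\pi$ of $G$ with character $\Theta_\pi$, define the normalized multiplicity
\[
\mu(\pi,\eta)=\frac{\langle\pi,\rho_\eta\rangle_U}{\dim\rho_\eta}.
\]
By \eqref{kirillov}, these numbers are the Fourier coefficients of $\Theta_\pi\circ\exp$:
\begin{equation}\label{fourier}
\Theta_\pi(\exp x)=\sum_{\eta\in\uu^*(F)}\mu(\pi,\eta)\,\psi_F(\eta(x)),\qquad x\in\uu(F).
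\end{equation}

Let $\bS$ be a maximal $F$-torus of $\bG$ and $\theta$ a character of $\bS(F)$. Let $R_\bS$ be the Deligne--Lusztig virtual representation $R(\bS,\theta)$, multiplied by the sign which makes its dimension positive. Its character on unipotent elements is independent of $\theta$, and depends only on the image of $\bS$ in the adjoint group \cite{DL}.

Choose a regular $F$-rational element $Y$ in the Lie algebra of this image. One exists because $q$ exceeds the number of roots. Let $\mathbf O\subset\g$ be the adjoint orbit of $Y$. The centralizer of $Y$ is a torus, so $\mathbf O(F)$ is a single rational orbit. The second result of Kazhdan is Springer's hypothesis:
\begin{equation}\label{springer}
\Theta_{R_\bS}(\exp x)=q^{-\nu}\sum_{Z\in\mathbf O(F)}\psi_F(\kappa(Z,x)),\qquad x\in\uu(F).
\end{equation}

Write $R_{\bS,n}$ for the virtual representation of $\bG(F_n)$ attached in the same way to $\bS$ and to $\theta$ composed with the norm. A form $\eta\in\uu^*(F)$ is also an element of $\uu^*(F_n)$, so $\mu(R_{\bS,n},\eta)$ is defined.

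\begin{prop}\label{bc}
For every $\bS$ and $\eta$ there is a variety $V$ over $F$ such that, for all $n\ge1$,
\[
q^{n\nu}\mu(R_{\bS,n},\eta)=|V(F_n)|=\sum_i(-1)^i\tr\bigl(\mathrm{Fr}^n,H^i_c(V_{\bar F},\bar{\mathbb Q}_\ell)\bigr).
\]
The total dimension of this cohomology is at most a constant $C\geq1$ which depends only on the root system.
\end{prop}

\begin{proof}
Put $V=\{Z\in\mathbf O:\ \kappa(Z,x)=\eta(x)\text{ for all }x\in\uu\}$. Formula \eqref{springer} holds over every $F_n$ with the same element $Y$. Comparing it with \eqref{fourier} gives the first equality. The second is the Grothendieck--Lefschetz formula.

Since $Y$ is regular semisimple, $\mathbf O$ is the set on which the $r$ basic invariant polynomials take the same values as at $Y$. So $V$ is cut out in $\g$ by $r+\nu$ equations whose degrees are bounded in terms of the root system. The sum of the compactly supported Betti numbers of an affine variety is bounded in terms of the number of variables and the number and degrees of its equations \cite{Kat}.
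\end{proof}

\section{Multiplicities for principal series}

\begin{prop}\label{ps}
Suppose that $\bG$ is split over $F$, and let $I$ be induced from a character of $B$. Then $1\le\mu(I,\eta)\le|W|$ for every $\eta\in\uu^*(F)$. If $\eta$ is full, then
\[
1\le\mu(I,\eta)\le1+h|W|/q.
\]
\end{prop}

\begin{proof}
For $w\in W$ put $U_w=U\cap wUw^{-1}$, with Lie algebra $\uu_w$. By the Bruhat decomposition and Mackey theory,
\[
I|_U=\bigoplus_{w\in W}\Ind_{U_w}^U1,\qquad\text{so}\qquad
\mu(I,\eta)=\sum_{w\in W}\frac{\dim\rho_\eta^{U_w}}{\dim\rho_\eta}.
\]
Every term is at most $1$. The term of the longest element $w_0$ equals $1$, since $U_{w_0}$ is trivial. This proves the first assertion.

By \eqref{kirillov}, the term of $w$ is the proportion of elements in the coadjoint orbit of $\eta$ which vanish on $\uu_w$. If $w\ne w_0$, then $w^{-1}\alpha>0$ for some simple root $\alpha$, so $e_\alpha\in\uu_w$. The term is thus at most the proportion of $x\in\uu(F)$ satisfying
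\[
\eta(\Ad(\exp x)e_\alpha)=0.
\]
The left side is a polynomial in $x$ of degree at most $h$. If $\eta$ is full, it is not the zero polynomial, by Lemma \ref{span}. It therefore vanishes on a proportion at most $h/q$ of $\uu(F)$.
\end{proof}

\section{Generic representations over finite fields}

We now descend from the principal series, with $C$ the constant of Proposition \ref{bc}.

\begin{thm}\label{finite}
Let $\pi$ be one of the $R_\bS$, or an irreducible generic representation of $G$ in the case that $\bG$ has connected centre. Then $0\le\mu(\pi,\eta)\le C$ for every $\eta\in\uu^*(F)$, and
\[
|\mu(\pi,\eta)-1|\le C/q\qquad\text{if $\eta$ is full.}
\]
\end{thm}

\begin{proof}
Take first $\pi=R_\bS$, and let $V$ be as in Proposition \ref{bc}. Let $\bS$ split over $F_{n_0}$. For $n$ divisible by $n_0$, the representation $R_{\bS,n}$ is a principal series, so Proposition \ref{ps} over $F_n$ gives
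\[
q^{n\nu}\le|V(F_n)|\le|W|\,q^{n\nu}.
\]
By the Lang--Weil estimate \cite{LW}, $\dim V=\nu$. By Deligne \cite{De}, each eigenvalue of Frobenius on $H^i_c(V_{\bar F})$ has absolute value $q^{j/2}$ for an integer $j\le i$. Hence $|V(F)|\le Cq^\nu$, which is the first assertion.

Now let $\eta$ be full. Proposition \ref{ps} gives
\begin{equation}\label{split}
|V(F_n)|=q^{n\nu}+O(q^{n(\nu-1)})\qquad\text{for $n$ divisible by $n_0$}.
\end{equation}
Applying the Lang--Weil estimate over fields where all components of $V$ are defined, we see that $V$ has exactly one geometric component of dimension $\nu$. So $H_c^{2\nu}$ is a line, on which Frobenius acts by $q^\nu$.

Let $\gamma_1,\dots,\gamma_k$ be the eigenvalues of absolute value $q^{\nu-1/2}$. They all occur in $H^{2\nu-1}_c$, hence with the same sign in the trace formula. By \eqref{split}, the sum $\sum_j(\gamma_j/|\gamma_j|)^n$ tends to $0$ along the multiples of $n_0$. By simultaneous approximation it also comes arbitrarily close to $k$ for arbitrarily large such $n$. Thus $k=0$.

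All eigenvalues outside $H_c^{2\nu}$ therefore have absolute value at most $q^{\nu-1}$. Taking $n=1$ in Proposition \ref{bc} gives $|\mu(R_\bS,\eta)-1|\le C/q$.

Finally let $\bG$ have connected centre and let $\pi$ be irreducible and generic. By \cite[Theorem 10.7]{DL},
\[
\pi=\sum_{(\bS,\theta)}\frac{R_\bS}{\langle R_\bS,R_\bS\rangle},
\]
where $(\bS,\theta)$ runs over the $G$-conjugacy classes in one geometric conjugacy class. The coefficients are positive. Their sum is $1$, because $\pi$ and each $R_\bS$ have inner product $1$ with the Gelfand--Graev representation. So $\mu(\pi,\eta)$ is a convex combination of the numbers just estimated.
\end{proof}

From now on we assume $p>C$ when $F$ is finite.

\begin{cor}\label{finitecor}
Let $\pi$ be an irreducible generic representation of $G$, and $(N,\psi)$ a full pair. Then $(\pi^a)_{N,\psi}\ne0$ for some $a\in\bT_{\rm ad}(F)$. If the centre of $\bG$ is connected, then $\pi_{N,\psi}\neq0$ and
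\[
\left|\frac{\dim\pi_{N,\psi}}{[U:N]}-1\right|\le\frac Cq+\frac{Cr}p.
\]
\end{cor}

\begin{proof}
Suppose that the centre is connected. Summing \eqref{fourier} against $\bar\psi$ over $N$ gives
\[
\dim\pi_{N,\psi}=\sum_{\eta\in\cA(N,\psi)}\mu(\pi,\eta).
\]
There are $[U:N]$ terms, all nonnegative. By Lemma \ref{full} and Theorem \ref{finite}, at least one is positive, and the stated estimate holds.

In general, embed $\bG$ in a group $\tilde\bG$ with connected centre and the same derived group. Let $\tilde\pi$ be an irreducible representation of $\tilde\bG(F)$ whose restriction to $G$ contains $\pi$. Then $\tilde\pi$ is generic, so $\tilde\pi_{N,\psi}\neq0$. By Clifford theory, $\tilde\pi|_G$ is a sum of representations $\pi^a$.
\end{proof}

\begin{example}
Let $\bG=\GL_3$, and let $\rho$ be one of the irreducible representations of $U$ of dimension $q$. In the formula of Proposition \ref{ps}, the longest element contributes $q$ to the multiplicity of $\rho$. The two elements for which $U_w$ is a simple root group contribute $1$ each, and the others contribute nothing. So $\rho$ occurs $q+2$ times in a principal series. For the tori of types $(2,1)$ and $(3)$ the multiplicities in $R_\bS$ are $q$ and $q-1$. In particular the order $1/q$ of the error in Theorem \ref{finite} cannot be improved.
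\end{example}

\section{Generic representations over local fields}

Let $F$ be a non-archimedean local field with uniformizer $\varpi$, and take $\psi_F$ trivial on its ring of integers. A generic character of $U$ has the form
\[
\theta(u)=\psi_F(\kappa(f,\log u)),
\]
where $f\in\g_{-1}(F)$ has a nonzero component along every $e_{-\alpha}$, $\alpha$ simple. Fix such an $f$. We write $\ind$ for compact induction.

\begin{prop}\label{embed}
Let $\pi$ be a smooth representation of $G$ with $\pi_{U,\theta}\ne0$. Then $\pi|_U$ contains $\ind_{U_0}^U\theta$ for some compact open subgroup $U_0$ of $U$.
\end{prop}

The proof uses the approximation of $(U,\theta)$ by characters of compact open subgroups of $G$, which goes back to Howe and Rodier; see \cite{Ro2,MW}. In characteristic zero the proposition is close to the result of Lapid and Mao \cite{LM} that matrix coefficients become compactly supported on $U$ after averaging against $\theta$.

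Let $H\supset U$ be the group of $F$-points of the derived group of $\bG$, whose Lie algebra we identify with $\g$. Let $B^-$ be its intersection with the Borel subgroup opposite to $\bB$. Choose a faithful $F$-representation $E=\g\oplus E'$ of the derived group, and a lattice $\Lambda\oplus\Lambda'$ in $E(F)$ which is graded for the cocharacter $2\delta$. For $m\geq1$, let $K_m$ consist of the elements of $H$ congruent to $1$ modulo $\varpi^m$ on this lattice. Then $K_1$ normalizes every $K_m$. For $m$ large, block triangular factorization in $\GL(E)$ gives
\begin{equation}\label{iwahori}
K_m=(K_m\cap U)(K_m\cap B^-).
\end{equation}

Put $J_k=K_{3k}$, and define
\[
\chi_k(g)=\psi_F\bigl(\varpi^{-4k}\tr((\Ad g-1)\ad f)\bigr),\qquad g\in J_k.
\]
The map $g\mapsto\Ad g-1$ on $J_k$ is additive modulo $\varpi^{6k}$, so $\chi_k$ is a character for $k$ large. Since $\ad f$ has degree $-1$, the character $\chi_k$ is trivial on $J_k\cap B^-$. On $J_k\cap U$ it agrees with the character
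\[
\theta_k(u)=\psi_F(\varpi^{-4k}\kappa(f,\log u))=\theta(z_k^{-1}uz_k)
\]
of $U$, where $z_k=(2\delta)(\varpi^{2k})\in H$.

We say that $u\in U$ \emph{intertwines} $\chi_k$ if $\chi_k(g)=\chi_k(u^{-1}gu)$ for all $g\in J_k\cap uJ_ku^{-1}$.

\begin{lemma}\label{intertwine}
For $k$ large, every $u\in U$ which intertwines $\chi_k$ lies in $K_1$.
\end{lemma}

\begin{proof}
We first transfer the condition to the Lie algebra. Define $\lambda:H\to\g(F)$ by
\[
\kappa(\lambda(g),Y)=\tr((\Ad g-1)\ad Y)\qquad(Y\in\g).
\]
This map commutes with conjugation, sends $1$ to $0$, and has the identity as its differential at $1$. It has a local analytic inverse $\epsilon(X)=1+\sum_{i\ge1}P_i(X)$, where $P_i:\g\to\mathrm{End}(E)$ is homogeneous of degree $i$. Choose $c$ so that the series converges on $\varpi^c\Lambda$, inverts $\lambda$ there, and satisfies $\epsilon(\varpi^{m+c}\Lambda)\subset K_m$ for all $m\geq1$.

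For a fixed $g\in H$, the identity $\epsilon(\Ad(g)X)=g\epsilon(X)g^{-1}$ holds for $X$ near $0$. It therefore holds for each $P_i$ separately. Consequently it holds whenever both $X$ and $\Ad(g)X$ lie in $\varpi^c\Lambda$.

Let $u$ intertwine $\chi_k$, and put $L=\varpi^{3k+c}\Lambda$. For $X\in L\cap\Ad(u)L$, the element $\epsilon(X)$ lies in $J_k\cap uJ_ku^{-1}$. The intertwining condition for this element reads
\[
\psi_F\bigl(\varpi^{-4k}\kappa(f-\Ad(u)f,X)\bigr)=1.
\]
Denote annihilators for $\psi_F\circ\kappa$ by $\perp$. We conclude that $\varpi^{-4k}(f-\Ad(u)f)$ lies in $L^\perp+\Ad(u)L^\perp$. In other words,
\begin{equation}\label{near}
\Ad(u)X'=X''\qquad\text{for some }X',X''\in f+\varpi^{k-c}\Lambda^\perp.
\end{equation}

It remains to show that \eqref{near} forces $u$ to be close to $1$. Let $\Phi$ be the flag formed by the subspaces $\g_{\ge j}$ of $\g$. Let $\mathcal U$ be the unipotent radical of its stabilizer in $\GL(\g(F))$; it contains $\Ad(U)$. The flags opposite to $\Phi$ form an open set on which $\mathcal U$ acts simply transitively, and the orbit maps are homeomorphisms. Put
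\[
A(X)=\sum_{i=0}^{2h}\frac{(\ad X)^i}{i!}.
\]
Then $A(f)=\Ad(\exp f)$. The Bruhat decomposition in a principal $\SL_2$ shows that $\exp f\in\bB w_0\bB$, so $A(f)\Phi$ is opposite to $\Phi$. For $X$ near $f$, we therefore have
\[
A(X)\Phi=\gamma(X)A(f)\Phi
\]
for a unique $\gamma(X)\in\mathcal U$. The map $\gamma$ is continuous and $\gamma(f)=1$.

Since $\Ad(u)$ fixes $\Phi$, \eqref{near} gives $A(X'')\Phi=\Ad(u)A(X')\Phi$. Hence
\[
\Ad(u)=\gamma(X'')\gamma(X')^{-1}.
\]
The right side tends to $1$ as $k\to\infty$, uniformly in $X'$ and $X''$. As $\Ad$ is a closed embedding of $U$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{embed}]
Choose a $(U,\theta)$-equivariant linear form $\ell$ on $\pi$ and a vector $v_0$ with $\ell(v_0)=1$. Take $k$ so large that the preceding statements hold and $J_k$ fixes $v_0$. The form $\ell_k=\ell\circ\pi(z_k^{-1})$ is $(U,\theta_k)$-equivariant. Since $z_k^{-1}(J_k\cap B^-)z_k\subset J_k$, the vector $\pi(z_k)v_0$ is fixed by $J_k\cap B^-$.

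Let $\Pi$ be the projector onto the $(J_k,\chi_k)$-isotypic subspace of $\pi$, and put $v_1=\Pi\pi(z_k)v_0$. By \eqref{iwahori}, $v_1$ is the average of $\pi(z_k)v_0$ against $\bar\theta_k$ over $J_k\cap U$. So $\ell_k(v_1)=1$.

Let $U_1$ be the set of $u\in U$ which intertwine $\chi_k$. By Lemma \ref{intertwine}, it is the stabilizer of $\chi_k$ in $U\cap K_1$, hence a compact open subgroup of $U$. Let $v$ be the average of $v_1$ against $\bar\theta_k$ over $U_1$. Then $\ell_k(v)=1$, and $U_1$ acts on $v$ by $\theta_k$. Also $\Pi v=v$, because $U_1$ normalizes $(J_k,\chi_k)$.

For $u\in U$ and $g\in J_k\cap uJ_ku^{-1}$ we have
\[
\chi_k(g)\,\Pi\pi(u)\Pi=\Pi\pi(gu)\Pi=\chi_k(u^{-1}gu)\,\Pi\pi(u)\Pi.
\]
Thus $\Pi\pi(u)v=0$ for $u\notin U_1$. Applying the operators $\Pi\pi(u^{-1})$ to a linear relation, we see that the vectors $\pi(u)v$, for $u$ in a set of representatives of $U/U_1$, are linearly independent. They span a copy of $\ind_{U_1}^U\theta_k$. Conjugating by $z_k^{-1}$ gives the proposition with $U_0=z_k^{-1}U_1z_k$.
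\end{proof}

The second step is a statement about coadjoint orbits of the Borel subgroup.

\begin{prop}\label{degen}
If $\xi\in\uu^*(F)$ is full, then the linear form $\kappa(f,\cdot)$ on $\uu$ lies in the closure of $\{\xi\circ\Ad(b):b\in\bB_{\rm ad}(F)\}$.
\end{prop}

\begin{proof}
We compute over a finite Galois extension splitting $\bG$. For $x\in\uu$, write $x_j$ for its component in $\g_j$. For a simple root $\alpha$, let $d_\alpha\ge1$ be the largest $j$ such that $\xi$ is nonzero on $\nn_\alpha\cap\g_j$. By Lemma \ref{span}, the function
\[
u\longmapsto\xi\bigl((\Ad(u)e_\alpha)_{d_\alpha}\bigr)
\]
on $\bU$ is not identically zero. As $U$ is Zariski dense in $\bU$, we can fix $u\in U$ at which none of these functions vanishes.

For $s\in F^\times$ put $u_s=\delta(s)u\delta(s)^{-1}$ and $\xi_s=\xi\circ\Ad(u_s)$. For a positive root $\beta=\sum m_\alpha\alpha$,
\[
\xi_s(e_\beta)=\sum_js^{\,j-\hgt\beta}\,\xi\bigl((\Ad(u)e_\beta)_j\bigr).
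\]
If $m_\alpha>0$ then $\Ad(u)e_\beta\in\nn_\alpha$, so only the terms with $j\le d_\alpha$ can be nonzero. Put $d_\beta=\min\{d_\alpha:m_\alpha>0\}$. As $|s|\to\infty$, we obtain
\[
|\xi_s(e_\beta)|=O(|s|^{d_\beta-\hgt\beta}),\qquad\text{and}\qquad
|\xi_s(e_\alpha)|\asymp|s|^{d_\alpha-1}\quad\text{for $\alpha$ simple.}
\]

For $|s|$ large, there is thus a unique $t_s$ in $\bT_{\rm ad}$ such that $\xi_s\circ\Ad(t_s)$ agrees with $\kappa(f,\cdot)$ on $\g_1$. By uniqueness it is $F$-rational, and $|\alpha(t_s)|\asymp|s|^{1-d_\alpha}$. Therefore
\[
|\xi_s(\Ad(t_s)e_\beta)|=O\bigl(|s|^{\,d_\beta-\hgt\beta+\sum m_\alpha(1-d_\alpha)}\bigr)
=O\bigl(|s|^{\,d_\beta-\sum m_\alpha d_\alpha}\bigr).
\]
If $\hgt\beta\ge2$, then $\sum m_\alpha d_\alpha\ge2d_\beta$, so the exponent is negative. Hence $\xi\circ\Ad(u_st_s)$ tends to $\kappa(f,\cdot)$.
\end{proof}

\begin{thm}\label{local}
Let $\pi$ be a smooth representation of $G$ with $\pi_{U,\theta}\neq0$, and let $(N,\psi)$ be a full pair. Then $(\pi^a)_{N,\psi}\ne0$ for some $a\in\bT_{\rm ad}(F)$.
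\end{thm}

\begin{proof}
Take $U_0$ from Proposition \ref{embed}, and a full $\xi\in\cA(N,\psi)$ from Lemma \ref{full}. Since $\log U_0$ is compact, Proposition \ref{degen} gives $b\in\bB_{\rm ad}(F)$ with
\[
\psi_F(\xi(\Ad(b)\log u))=\theta(u)\qquad\text{for all }u\in U_0.
\]
Put $N^b=b^{-1}Nb$ and $\psi^b(n)=\psi(bnb^{-1})$. Then $\psi^b=\theta$ on $N^b\cap U_0$. So $\pi|_{N^b}$ contains $\ind_{N^b\cap U_0}^{N^b}\psi^b$, which has $\psi^b$ as a quotient.

The group $N^b$ is an increasing union of compact subgroups, so its twisted Jacquet functors are exact. Hence $\pi_{N^b,\psi^b}\ne0$, that is, $(\pi^b)_{N,\psi}\ne0$. Finally $\pi^b\cong\pi^a$, where $a$ is the component of $b$ in $\bT_{\rm ad}(F)$.
\end{proof}

\section{Twisted Jacquet modules for arbitrary characters}

Let $F$ again be finite or non-archimedean local. Given a pair $(N,\psi)$, let $P=MN_P$ be the standard parabolic subgroup whose unipotent radical is generated by those $N_\oo$ which lie in $\ker\psi$. Thus $P=G$ exactly when the pair is full. The reduction to that case follows the one made for $\GL_n$ in \cite{LP}.

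\begin{thm}\label{main}
Suppose that the characteristic of $F$ is zero, or is large in terms of the root system of $\bG$. Let $\pi$ be an irreducible generic representation of $G$, and $(N,\psi)$ a pair. Then
\[
(\pi^a)_{N,\psi}\ne0\ \text{ for some }a\in\bG_{\rm ad}(F)
\quad\Longleftrightarrow\quad\pi_{N_P}\ne0.
\]
In particular, Conjecture \ref{conj} is true.
\end{thm}

\begin{proof}
We need only consider $a\in\bT_{\rm ad}(F)$, and such an element normalizes $N_P$. Since $(\pi^a)_{N,\psi}$ is a quotient of $(\pi^a)_{N_P}$, the condition on the right is necessary.

Suppose that $\pi_{N_P}\ne0$. This representation of $M$ is finitely generated, so has an irreducible quotient $\tau$. By Frobenius reciprocity $\pi$ embeds in $\Ind_P^G\tau$, which is therefore generic. A parabolically induced representation is generic only if the inducing representation is generic. This is Mackey theory over finite fields, and Rodier's heredity theorem \cite{Ro1,CS} over local fields. So $\tau$ is generic.

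We have $N=N_MN_P$, with $N_M=N\cap M$. The pair $(N_M,\psi)$ is full for $M$. Indeed, let $\oo$ be an orbit of simple roots of $M$. If $\ker\psi$ contained $N_\oo\cap M$, it would contain $(N_\oo\cap M)N_P\supset N_\oo$, contradicting the definition of $P$.

By Corollary \ref{finitecor} or Theorem \ref{local}, applied to $M$, we have $(\tau^a)_{N_M,\psi}\ne0$ for an $F$-point $a$ of the image of $\bT$ in the adjoint group of $M$. The torus $\bT_{\rm ad}$ is a product of induced tori indexed by the orbits of simple roots, and this image is the product of some of the factors. So $a$ lifts to $\bT_{\rm ad}(F)$. Then
\[
(\pi^a)_{N,\psi}=\bigl((\pi^a)_{N_P}\bigr)_{N_M,\psi}
\]
maps onto $(\tau^a)_{N_M,\psi}$, and is nonzero.

To deduce the conjecture, it remains to see that $N=\bN(F)$ is conjugate under $G$ to a subgroup of $U$. For finite $F$ this is Sylow's theorem, and in characteristic zero it is in \cite{BT}. For a local field of characteristic $p$ we have $[F:F^p]=p$. By Gille \cite{Gi}, over such a field every unipotent subgroup of the group of points of a simply connected semisimple group lies in the unipotent radical of an $F$-parabolic subgroup. This applies to $N$, which lifts to the simply connected cover of the derived group because the degree of the cover is prime to $p$.
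\end{proof}

The following consequence concerns generalized Whittaker models. For $\GL_n$ it is known; see \cite{GGS,LP}.

\begin{cor}
Let $(e,y,e^-)$ be an $\mathfrak{sl}_2$-triple in $\g(F)$, and let $\g(i)$ be the $i$-eigenspace of $\ad y$. Let $N=\exp\g(\ge2)(F)$, with the character $\psi(n)=\psi_F(\kappa(e^-,\log n))$. Then every irreducible generic representation $\pi$ of $G$ satisfies $(\pi^a)_{N,\psi}\ne0$ for some $a\in\bG_{\rm ad}(F)$. In particular, if $\bG$ is adjoint, $\pi$ has a generalized Whittaker model for every rational nilpotent orbit.
\end{cor}

\begin{proof}
Suppose that $\ker\psi$ contains the unipotent radical of a parabolic subgroup, with Lie algebra $\nn'$. Then $\nn'\subset\g(\ge2)$ and $\kappa(e^-,\nn')=0$. The parabolic subalgebra is the orthogonal complement of $\nn'$, so it contains $e^-$ and $\g(\ge-1)$, hence the whole triple. Thus $\nn'$ is an $\mathfrak{sl}_2$-submodule of $\g$ with only positive weights, and $\nn'=0$. The exception in Conjecture \ref{conj} therefore cannot occur.
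\end{proof}

\begin{remark}
Some condition on the characteristic is needed, as an example in $\GL_3(\F_2)$ given in \cite{LP} shows. We have not tried to make $n_\bG$ small, and for $\GL_n$ the condition $p\ge n$ of \cite{LP} is better than ours. On the other hand, in positive characteristic Theorem \ref{main} applies to every closed subgroup of $U$, algebraic or not. The two further conjectures of \cite{LP}, on restrictions in Grothendieck groups, are not treated here.
\end{remark}

\end{document}
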